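\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\rmP}{\mathrm{P}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\Pu}{\rmP^{\uparrow}}
\newcommand{\Eu}{\rmE^{\uparrow}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[DGFF above a hard wall / a short proof]
{The Gaussian Free Field on the Tree above a Hard Wall:\\
A Short Proof of the Local Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fels, Hartung and Louidor determined the asymptotic law of the Gaussian
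free field on a binary tree of depth $n$, conditioned to be positive on
the leaves. We give a short proof of their theorem, which uses none of
the localization and mixing estimates on which the original proof rests.
It is based on an exact identity: along a branch, the mean force exerted
by the wall is halved in every generation. Together with log-concavity,
this gives tightness, loss of memory and the decay of the drift. The
convergence is obtained on a larger class of sets than before. We also
show that the limit laws attached to different fractional parts of
$\log_2 n$ are not translates of one another.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Results}

\subsection{Setup and previous results}
Let $\bbT$ be the infinite binary tree with root $0$, and let $|x|$ be
the depth of a vertex $x$. We write $\bbL_k$ for the vertices of depth
$k$, $\bbT_k$ for those of depth at most $k$, and $\bbT(x)$ for the
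subtree rooted at $x$, which we identify with $\bbT$. Throughout,
$(x_k)_{k\ge0}$ is a fixed branch with $x_k\in\bbL_k$. Under $\rmP_{n,v}$,
the field $h$ on $\bbT_n$ has $h(0)=v$ and independent standard Gaussian
increments along the edges. This is the discrete Gaussian free field
(DGFF) on the tree, or equivalently a branching random walk. We are
interested in the law
\[
 \rmP_n^+:=\rmP_{n,0}\big(\,\cdot\,\big|\,h(x)\ge0\text{ for all }x\in\bbL_n\big).
\]
Set $c_0:=\sqrt{2\log2}$, $m_0:=0$ and, for $n\ge1$,
\[
 m_n:=c_0n-\tfrac{3}{2c_0}\log n,\qquad
 l_n:=\lfloor\log_2n\rfloor,\qquad n':=n-l_n,\qquad
 [n]_2:=\log_2n-l_n .
\]

A hard wall pushes the field away from itself. In the plane, the leading
order of this repulsion was found by Bolthausen, Deuschel and
Giacomin~\cite{BDG}, and the second order of the wall probability by
Fels, Louidor and Wu~\cite{FLW}. On the tree, the wall probability was
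estimated by Chen and He~\cite{CH} and by Roy~\cite{Roy}. A two-sided
constraint was recently treated by Winstein~\cite{Win}.

The law $\rmP_n^+$ itself was described in two papers of Fels, Hartung and
Louidor. The first~\cite{FHL1} shows that the field climbs to height
$m_{n'}+O(1)$ within $l_n$ generations. The second~\cite{FHL2} builds on
this to find the asymptotic law of $h-m_{n'}$ on a subtree rooted in
generation $l_n$. That result, which consists of Theorems~1.2 and~1.3
of~\cite{FHL2}, is the one we reprove.

To state it, let
\[
 G_n(v):=\rmP_{n,v}\Big(\min_{\bbL_n}h\ge-m_n\Big),\qquad
 G_\infty(v):=\lim_{n\to\infty}G_n(v).
\]
The limit exists by A\"id\'ekon's theorem, recalled in
Subsection~\ref{s:min}. In the notation of~\cite{FHL2}, $G_n(v)=p_n(-v)$.
Put $s_{n,k}:=m_n-m_{n-k}$ and $s_{\infty,k}:=c_0k$. We agree that
$\infty-k=\infty$ and $\bbT_\infty=\bbT$.

Let $\rmP^{\uparrow u}_{n,v}$ be $\rmP_{n,v}$ conditioned on
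$\min_{\bbL_n}h\ge-m_n+u$. By the Markov property, its restriction to
$\bbT_r$ has density
\begin{equation}\label{e:density}
 \frac{1}{G_n(v-u)}\prod_{x\in\bbL_r}G_{n-r}\big(h(x)-u+s_{n,r}\big)
\end{equation}
with respect to $\rmP_{r,v}$. For $n=\infty$ the same formula defines a law
$\rmP^{\uparrow u}_{\infty,v}$ on $\bbR^{\bbT}$, which is the local limit
of $\rmP^{\uparrow u}_{n,v}$. This is~\cite[Proposition~1.1]{FHL2}, and it
also follows from Subsection~\ref{s:coupling} and
Proposition~\ref{p:subtree} below. We omit $u$ when it is $0$. For a law
$\nu$ on $\bbR$ we write $\Pu_{n,\nu}:=\int\Pu_{n,v}\,\nu(\rmd v)$.

Finally, for $p\ge1$ and a finite set $A\subset\bbT$, the distance between
the laws of two fields $h$ and $\tilde h$ is measured by
\[
 W_A^{p,\infty}:=\inf\Big\|\max_{x\in A}|h(x)-\tilde h(x)|\Big\|_p ,
\]
where the infimum is over all couplings. Convergence in
$W^{p,\infty}_{\rm loc}$ means convergence in $W^{p,\infty}_{\bbT_r}$ for
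every $r$.

\subsection{Results}
The first theorem constructs the limit laws.

\begin{theorem}\label{t:limit}
For every $\delta\in[0,1]$, the limit
\begin{equation}\label{e:limit}
 \rmP^{+,\delta}:=\lim_{k\to\infty}
 \rmP^{\uparrow c_0k}_{\infty,\,-c_02^{k+\delta}}\big(h_{\bbT(x_k)}\in\cdot\,\big)
\end{equation}
exists in $W^{p,\infty}_{\rm loc}$ for all $p\ge1$. It equals
$\Pu_{\infty,\nu}$, where $\nu$ is the law of $h(0)$ under
$\rmP^{+,\delta}$. For every $x\in\bbT$, almost surely,
\begin{equation}\label{e:gibbs}
 \rmP^{+,\delta}\big(h_{\bbT(x)}\in\cdot\,\big|\,h_{\{x\}\cup(\bbT\setminus\bbT(x))}\big)
 =\rmP^{\uparrow(-c_0|x|)}_{\infty,\,h(x)} .
\end{equation}
\end{theorem}

The second shows that they describe the conditioned field. For
$A\subset\bbT$, let $\bar A$ consist of the vertices of $A$ and all their
ancestors.

\begin{theorem}\label{t:main}
Let $p\in[1,\infty)$ and let $A_n\subset\bbT_{n'}$ satisfy
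\begin{equation}\label{e:sets}
 \lim_{r\to\infty}\ \sup_n\ \sum_{k\ge r}k\,\big(2^{-k}|\bar A_n\cap\bbL_k|\big)^{1/p}=0 .
\end{equation}
Then
\[
 W^{p,\infty}_{A_n}\Big(\rmP_n^+\big(h_{\bbT(x_{l_n})}-m_{n'}\in\cdot\,\big),\
 \rmP^{+,[n]_2}\Big)\underset{n\to\infty}{\longrightarrow}0 .
\]
\end{theorem}

Theorem~\ref{t:limit} is~\cite[Theorem~1.2]{FHL2}, without the restriction
that $2^\delta$ be a dyadic rational. Theorem~\ref{t:main}
contains~\cite[Theorem~1.3]{FHL2}, where $A_n$ is connected and
\[
 \lim_{r\to\infty}\sup_n\sum_{k\ge r}k\,2^{-k/p}|A_n\cap\bbL_k|=0 .
\]
Indeed, a connected set satisfies
$|\bar A_n\cap\bbL_k|\le|A_n\cap\bbL_k|+1$, so this condition
implies~\eqref{e:sets}. The converse fails. For example, the ball of radius
$n'$ around a leaf of $\bbT_{n'}$ has $|\bar A_n\cap\bbL_k|\le2^{k/2}$, and
so satisfies~\eqref{e:sets} for all $p$. In~\cite[Corollary~1.7]{FHL2} the
radius is below $n'/p$.

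Two further facts come out of the proof.

\begin{corollary}\label{c:extra}
\
\begin{enumerate}
\item If $\delta,\delta'\in[0,1)$ are distinct, then $\rmP^{+,\delta'}$ is
not the translate of $\rmP^{+,\delta}$ by any deterministic field.
\item Under $\rmP_n^+$, the variable $c_0n\min_{\bbL_n}h$ converges in law
to a standard exponential.
\end{enumerate}
\end{corollary}

Part (1) rules out the two degeneracies of the family $(\rmP^{+,\delta})$
left open in~\cite[Remark~1.4]{FHL2}. It does not decide whether $\delta$
can still be detected near the leaves. Part (2)
is~\cite[Theorem~1.18]{FHL2}, with the rate $\kappa_\delta$ appearing there
identified as $c_0$. We do not revisit the other global statistics or the
sharp tail bounds of~\cite{FHL2}.

\subsection{Proof overview}
We call $b_j:=(\log G_j)'$ the \emph{force}. It is a non-increasing
function, because $G_j$ is log-concave. Under $\Pu_{n,v}$, the recentered
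heights $Y_k:=h(x_k)+s_{n,k}$ form a Markov chain. The force felt at $x_k$
is $B_k:=b_{n-k}(Y_k)$, and the next increment of $h$ has mean $B_k/2$.
Everything rests on the identity
\begin{equation}\label{e:halving}
 \Eu_{n,v}B_k=2^{-k}b_n(v),
\end{equation}
and on the accompanying bound $\Var B_k\le8/3$.

\subsubsection{The law in generation $l_n$}
Two copies of the chain can be coupled so that they stay ordered. Their
forces are then ordered too, so the $L^1$ distance between the forces
equals the difference of their means. By~\eqref{e:halving} it is halved in
every step. This is the loss of memory.

Tightness is equally direct. When $2^{-k}b_n(v)$ is of order one, the first
two moments of $B_k$ place $Y_k$ in a fixed interval with probability
bounded below. Since $Y_k$ has a log-concave law, it has exponential tails.

These two observations replace the route of~\cite{FHL1}. There, sharp
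asymptotics for $b_n$ are derived first. They are used to represent a
branch as a random walk under a localizing force, for which tail bounds and
mixing in total variation are then proved.

\subsubsection{Later generations}
Each increment of the conditioned field can be realized as a Gaussian
increment plus a non-negative correction. By~\eqref{e:halving}, the mean of
this correction is of order $2^{-k}$ at depth $k$ below generation $l_n$.
Its higher moments follow by truncation. No estimate on the tails of the
minimum is needed.

\subsubsection{Sources}
We follow~\cite{FHL2} in conditioning on an ancestor at a fixed distance
above generation $l_n$, and in treating later generations by an
edge-by-edge coupling with the free field. The relation between $b_n$ and
the conditional mean height is used in~\cite{FHL1}.
Identity~\eqref{e:halving} is a branching analogue of the martingale
property of F\"ollmer's drift; see~\cite{Lehec}
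and~\cite[Proposition~9]{ELS}. Log-concavity was brought to the extremes of
branching random walks by Bachmann~\cite{Bach}, and the last step in
Lemma~\ref{l:tight} is a one-dimensional form of Borell's
lemma~\cite{Borell}. The contribution of this paper is the use
of~\eqref{e:halving} to obtain both tightness and loss of memory.

\subsubsection*{Paper outline}
Section~\ref{s:prelim} sets up the coupling and proves~\eqref{e:halving}.
Section~\ref{s:local} derives the results. Constants denoted by $C$ may
change from line to line. A sequence of depths tending to infinity is
allowed to take the value $\infty$.

\section{Branching random walk preliminaries}\label{s:prelim}

\subsection{The law of the minimum}\label{s:min}
We use two published theorems.
\begin{itemize}
\item \emph{A\"id\'ekon}~\cite[Theorem~1.1]{Aid}, applied to the walk
$c_0h(x)+c_0^2|x|$. There are a constant $C^*>0$ and a random variable
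$D_\infty\in(0,\infty)$ such that
$G_n(v)\to\rmE\exp(-C^*\rme^{-c_0v}D_\infty)$ for all $v\in\bbR$. We only
need that the limit $G_\infty$ is a continuous distribution function. In
particular the convergence is uniform.
\item \emph{Pr\'ekopa}~\cite{Prek}. Integrating a log-concave function on
$\bbR^d$ over some of its variables gives a log-concave function of the
remaining ones.
\end{itemize}

Let $\phi$ be the standard Gaussian density, and let $a_j:=s_{j,1}$, so that
$a_j\to a_\infty=c_0$. Conditioning on the first generation gives
\begin{equation}\label{e:rec}
 G_j(v)^{1/2}=\int\phi(z)\,G_{j-1}(v+a_j+z)\,\rmd z ,\qquad 1\le j\le\infty,
\end{equation}
where the case $j=\infty$ follows by bounded convergence.

\begin{lemma}\label{l:G}
For $1\le j\le\infty$, the function $G_j$ is positive, real analytic and
log-concave. As $j\to\infty$, $b_j=(\log G_j)'$ converges to $b_\infty$
locally uniformly. The function $b_\infty$ is a decreasing homeomorphism
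from $\bbR$ onto $(0,\infty)$.
\end{lemma}

\begin{proof}
By~\eqref{e:rec}, $G_j^{1/2}$ is a Gaussian convolution of a distribution
function, hence positive and analytic. Log-concavity holds for
$G_0=\mathbf 1_{[0,\infty)}$, propagates through~\eqref{e:rec} by
Pr\'ekopa's theorem, and is preserved in the limit. When smooth concave
functions converge pointwise to a smooth function, their derivatives
converge locally uniformly. Thus $b_j\to b_\infty$.

The function $b_\infty$ is non-negative and non-increasing. It vanishes at
$+\infty$, because $G_\infty\le1$. Suppose it were bounded by some $\beta$.
Then $G_\infty(v+t)\le\rme^{\beta|t|}G_\infty(v)$, and~\eqref{e:rec} would
give $G_\infty^{1/2}\le CG_\infty$. This contradicts $G_\infty(-\infty)=0$.
So $b_\infty(-\infty)=\infty$. Being analytic, monotone and non-constant,
$b_\infty$ is strictly monotone.
\end{proof}

\subsection{A monotone coupling}\label{s:coupling}
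By~\eqref{e:rec},
\[
 q_{j,y}(z):=\phi(z)\,G_{j-1}(y+a_j+z)\,G_j(y)^{-1/2}
\]
is a probability density. Let $\tau_j(y,\cdot)$ be the increasing map that
sends the density $\phi$ to $q_{j,y}$. It has three properties.
\begin{enumerate}
\item[(M1)] $\tau_j(y,z)\ge z$.
\item[(M2)] $y+\tau_j(y,z)$ is non-decreasing in $y$.
\item[(M3)] $\tau_j(y',z)\to\tau_\infty(y,z)$ as $j\to\infty$ and $y'\to y$.
\end{enumerate}
The first two hold because a monotone likelihood ratio implies stochastic
order. For (M1), the ratio $q_{j,y}/\phi$ is non-decreasing. For (M2), the
density $w\mapsto q_{j,y}(w-y)$ is proportional to $\rme^{yw}$ times a
function of $w$ that does not depend on $y$. For (M3), the densities
converge pointwise to a positive density, so their quantiles converge.

Let $(Z(x):x\ne0)$ be independent standard Gaussians. Given $n\le\infty$
and $v\in\bbR$, define $h$ on $\bbT_n$ by $h(0):=v$ and, for $x$ with parent
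$x^-$,
\begin{equation}\label{e:construct}
 h(x):=h(x^-)+\tau_{n-|x^-|}\big(Y(x^-),Z(x)\big),
 \qquad\text{where}\quad Y(x):=h(x)+s_{n,|x|}.
\end{equation}
The product of the densities $q$ over the edges of $\bbT_r$ telescopes,
since each inner vertex has two children. It equals the Gaussian density
multiplied by~\eqref{e:density} with $u=0$. Hence $h$ has law $\Pu_{n,v}$,
also for $n=\infty$. We record three consequences of the construction.
\begin{enumerate}
\item[(C1)] Given $h$ on $\{x\}\cup(\bbT_n\setminus\bbT(x))$, the field
$h_{\bbT(x)}+s_{n,|x|}$ has law $\Pu_{n-|x|,Y(x)}$.
\item[(C2)] For fixed $n$ and $Z$, each $Y(x)$ is non-decreasing in $v$.
\item[(C3)] For fixed $Z$, if $n_i\to\infty$ and $v_i\to v$, then the fields
built from $(n_i,v_i)$ converge at every vertex to the field built from
$(\infty,v)$.
\end{enumerate}
Here (C2) and (C3) follow from (M2) and (M3) by induction on $|x|$. General
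$u$ reduces to $u=0$: by~\eqref{e:density}, if $h$ has law
$\rmP^{\uparrow u}_{n,v}$, then $h-u$ has law $\Pu_{n,v-u}$.

\subsection{The force along a branch}
Under $\Pu_{n,v}$ and for $0\le k<n$, write
\[
 Y_k:=Y(x_k),\qquad B_k:=b_{n-k}(Y_k),\qquad
 \Delta_{k+1}:=h(x_{k+1})-h(x_k).
\]
Given $Y_0,\dots,Y_k$, the increment $\Delta_{k+1}$ has density
$q_{n-k,Y_k}$, and $Y_{k+1}=Y_k+a_{n-k}+\Delta_{k+1}$.

\begin{lemma}\label{l:force}
Uniformly in $1\le j\le\infty$ and $y\in\bbR$,
\begin{equation}\label{e:lip}
 -2\le b_j'(y)\le0,\qquad 0\le b_j(y)\le C+2|y| .
\end{equation}
For $0\le k<n\le\infty$ and $v,t\in\bbR$,
\begin{gather}
 \Eu_{n,v}(\Delta_{k+1}\,|\,Y_k)=B_k/2,\qquad
 \Eu_{n,v}(\rme^{t\Delta_{k+1}}\,|\,Y_k)\le\rme^{tB_k/2+t^2/2},\label{e:step}\\
 \Eu_{n,v}\,\rme^{tB_k}\le\exp\big(t\,2^{-k}b_n(v)+\tfrac43t^2\big).\label{e:subg}
\end{gather}
In particular, \eqref{e:halving} holds, $\Var B_k\le8/3$, and
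\begin{equation}\label{e:mean}
 \Eu_{n,v}Y_k=v+s_{n,k}+(1-2^{-k})\,b_n(v).
\end{equation}
\end{lemma}

\begin{proof}
Let $R_j(y,t):=G_j(y+t)/G_j(y)$ and let $\Delta$ have density $q_{j,y}$.
Applying~\eqref{e:rec} at the point $y+t$ gives
\begin{equation}\label{e:two}
 \rmE\,\rme^{t\Delta}=\rme^{t^2/2}R_j(y,t)^{1/2},\qquad
 \rmE\,R_{j-1}(y+a_j+\Delta,\,t)=R_j(y,t)^{1/2},
\end{equation}
the second identity for $j\ge2$. Differentiating the logarithm of the first
identity at $t=0$, we find $\rmE\Delta=b_j(y)/2$ and
$0\le\Var\Delta=1+b_j'(y)/2$. This proves~\eqref{e:lip}, because $b_j(0)$ is
bounded by Lemma~\ref{l:G}. It follows that
\[
 \rme^{tb_j(y)-t^2}\le R_j(y,t)\le\rme^{tb_j(y)},\qquad t\in\bbR .
\]
The upper bound completes the proof of~\eqref{e:step}. Inserting both bounds
into the second identity in~\eqref{e:two}, we get for $k+1<n$
\[
 \Eu_{n,v}(\rme^{tB_{k+1}}\,|\,Y_k)\le\rme^{tB_k/2+t^2}.
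\]
Iteration gives~\eqref{e:subg}, as $\sum_{i\ge0}4^{-i}=4/3$.
Expanding~\eqref{e:subg} at $t=0$ yields~\eqref{e:halving} and the bound on
the variance. Summing the mean increments
$\Eu_{n,v}\Delta_i=2^{-i}b_n(v)$ over $1\le i\le k$ gives~\eqref{e:mean}.
\end{proof}

Loss of memory is now immediate.

\begin{lemma}\label{l:forget}
If $f$ is $1$-Lipschitz and $0\le k<n\le\infty$, then for all $v,w\in\bbR$,
\[
 \big|\Eu_{n,v}f(B_k)-\Eu_{n,w}f(B_k)\big|\le2^{-k}\,|b_n(v)-b_n(w)| .
\]
\end{lemma}

\begin{proof}
Assume $v\le w$ and build both fields from the same $Z$. By (C2) and the
monotonicity of $b_{n-k}$, their forces satisfy $B_k^v\ge B_k^w$. So
by~\eqref{e:halving},
\[
 \rmE|B_k^v-B_k^w|=\rmE B_k^v-\rmE B_k^w=2^{-k}\big(b_n(v)-b_n(w)\big).\qedhere
\]
\end{proof}

\section{Local statistics}\label{s:local}

\subsection{Tightness and convergence along a branch}
We first show that the chain is tight whenever the mean force is of order
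one.

\begin{lemma}\label{l:tight}
For every $L\ge1$ there is $C_L<\infty$ such that
$\Eu_{n,v}\,\rme^{|Y_k|/C_L}\le C_L$ whenever $k\ge1$, $n-k\ge C_L$ and
$2^{-k}b_n(v)\in[1/L,L]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:force}, $B_k\ge0$ has mean at least $1/L$ and second moment
at most $L^2+3$. Let $M:=4L(L^2+3)$. The event $\{B_k<1/(2L)\}$ contributes
at most $1/(2L)$ to the mean, and $\{B_k>M\}$ contributes at most $1/(4L)$.
Therefore
\[
 \Pu_{n,v}\Big(\frac1{2L}\le B_k\le M\Big)\ge\frac1{4LM}.
\]
By Lemma~\ref{l:G}, there is $K$ such that $b_j(-K)>M$ and $b_j(K)<1/(2L)$
for all large $j$. For $n-k$ large, the event above thus implies
$|Y_k|\le K$. Hence the density $\rho$ of $Y_k$ satisfies
$\rho(y_0)\ge\alpha:=1/(8LMK)$ at some point $y_0\in[-K,K]$.

By~\eqref{e:density}, the field on $\bbT_k\setminus\{0\}$ has a log-concave
density. By Pr\'ekopa's theorem, so does $Y_k$. We must then have
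$\rho(y_0\pm\rme/\alpha)\le\alpha/\rme$, for otherwise $\rho$ would exceed
$\alpha/\rme$ on an interval of length $\rme/\alpha$. Concavity of
$\log\rho$ now gives $\rho(y_0\pm t)\le\alpha\,\rme^{-\alpha t/\rme}$ for all
$t\ge\rme/\alpha$. As $K$ and $\alpha$ depend only on $L$, the lemma
follows.
\end{proof}

Together with~\eqref{e:mean}, this determines the size of the force. In the
next two statements, $(n,v,k)$ runs through a sequence of triples, whose
index we suppress.

\begin{lemma}\label{l:size}
Suppose that $k\to\infty$, $n-k\to\infty$, and that $-2^{-k}v$ stays in a
compact subset of $(0,\infty)$. Then $b_n(v)=-v+O(k)$.
\end{lemma}

\begin{proof}
Since $v\to-\infty$, Lemma~\ref{l:G} and monotonicity give
$b_n(v)\to\infty$. By~\eqref{e:lip}, $b_n(v)\le C2^k$. Thus
$\ell:=\lfloor\log_2b_n(v)\rfloor$ eventually satisfies $1\le\ell\le k+C$,
and $n-\ell\to\infty$. Since $2^{-\ell}b_n(v)\in[1,2]$, Lemma~\ref{l:tight}
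applies in generation $\ell$. With~\eqref{e:mean} it gives
\[
 O(1)=\Eu_{n,v}Y_\ell=v+s_{n,\ell}+b_n(v)+O(1).
\]
Finally $s_{n,\ell}=O(\ell)$, because the $a_j$ are bounded.
\end{proof}

\begin{proposition}\label{p:root}
There is a weakly continuous family $(\nu_\theta)_{\theta>0}$ of laws on
$\bbR$ with the following property. If
\begin{equation}\label{e:regime}
 k\to\infty,\qquad n-k\to\infty,\qquad -2^{-k}v\to\theta\in(0,\infty),
\end{equation}
then the law of $Y_k$ under $\Pu_{n,v}$ converges weakly to $\nu_\theta$.
Moreover, for some $C<\infty$, both $\limsup\Eu_{n,v}\rme^{|Y_k|/C}$ and
$\int\rme^{|y|/C}\nu_\theta(\rmd y)$ are at most $C$. The constant can be
chosen uniformly for $\theta$ in a compact subset of $(0,\infty)$.
\end{proposition}

\begin{proof}
Sequences satisfying~\eqref{e:regime} exist for every $\theta$; take
$n=\infty$ and $v=-2^k\theta$. Along any of them, Lemma~\ref{l:size} gives
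$2^{-k}b_n(v)\to\theta$. Lemma~\ref{l:tight} then gives tightness and the
exponential moment bound, which passes to weak limits. Let $\nu$ be a
subsequential limit. We show that it depends on $\theta$ only.

Let $f$ be bounded and $1$-Lipschitz, and fix $r\ge1$. Put
$w_r:=b_\infty^{-1}(2^r\theta)$ and $j:=n-k+r$. Condition on $Y_{k-r}$ and
use (C1). By Lemma~\ref{l:forget}, and then the mean and variance of
$B_{k-r}$,
\begin{align*}
 \big|\Eu_{n,v}f(B_k)-\Eu_{j,w_r}f(B_r)\big|
 &\le2^{-r}\,\Eu_{n,v}\big|B_{k-r}-b_j(w_r)\big|\\
 &\le2^{1-r}+\big|2^{-k}b_n(v)-2^{-r}b_j(w_r)\big| .
\end{align*}
Both terms inside the last absolute value tend to $\theta$. We pass to the
limit along the subsequence, using (C3) and the locally uniform convergence
of the forces. This gives
\[
 \Big|\int f\circ b_\infty\,\rmd\nu-\Eu_{\infty,w_r}f(B_r)\Big|\le2^{1-r}.
\]
Hence
\begin{equation}\label{e:char}
 \int f\circ b_\infty\,\rmd\nu=\lim_{r\to\infty}\Eu_{\infty,w_r}f(B_r).
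\end{equation}
The right-hand side depends only on $\theta$ and $f$. Since $b_\infty$ is a
homeomorphism onto $(0,\infty)$, this determines $\nu$, which we call
$\nu_\theta$. By Lemma~\ref{l:forget}, the right-hand side
of~\eqref{e:char} is $1$-Lipschitz in $\theta$. This gives the continuity.
\end{proof}

\subsection{From a vertex to its subtree}
It remains to turn convergence at the root of a subtree into convergence on
the subtree. We run the construction~\eqref{e:construct} from a random
initial height $V$, independent of $Z$, and set
\[
 D(x):=h(x)-h(x^-)-Z(x).
\]
By (M1), $D(x)\ge0$.

\begin{lemma}\label{l:drift}
Suppose that $\rmE\,\rme^{c|V|}\le K$ for some $c>0$. For every $p\ge1$ there
is $C=C(p,c,K)$ such that
\[
 \rmE\,D(x)^p\le C\,k^{p-1}2^{-k},\qquad x\in\bbL_k,\quad 1\le k\le n .
\]
\end{lemma}

\begin{proof}
By symmetry we may take $x=x_k$, so that $D(x)=\Delta_k-Z(x)$.
Lemma~\ref{l:force} gives
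\[
 \rmE D(x)=2^{-k}\,\rmE\,b_n(V)\le C2^{-k},\qquad
 \rmE\,\rme^{c\Delta_k}\le\rme^{c^2}\,\rmE\,\rme^{c\,b_n(V)/2}\le C .
\]
The second bound implies $\rmP(D(x)>t)\le C\rme^{-ct/2}$. Since $D(x)\ge0$,
for all $t>0$,
\[
 \rmE D(x)^p\le t^{p-1}\,\rmE D(x)+\rmE\big(D(x)^p;\,D(x)>t\big)
 \le Ct^{p-1}2^{-k}+C\rme^{-ct/4}.
\]
Take $t=4k/c$.
\end{proof}

\begin{proposition}\label{p:subtree}
Let $n_i\to\infty$, and let $\lambda_i\to\lambda$ weakly, with
$\limsup_i\int\rme^{c|y|}\lambda_i(\rmd y)<\infty$ for some $c>0$. Let
$p\ge1$, and let $A_i\subset\bbT_{n_i}$ be finite sets
satisfying~\eqref{e:sets}. Then
\[
 W^{p,\infty}_{A_i}\big(\Pu_{n_i,\lambda_i},\,\Pu_{\infty,\lambda}\big)
 \underset{i\to\infty}{\longrightarrow}0 .
\]
\end{proposition}

\begin{proof}
Choose $V_i$ and $V$, independent of $Z$, with laws $\lambda_i$ and
$\lambda$ and with $V_i\to V$ almost surely. Build $h_i$ from $(n_i,V_i)$
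and $h$ from $(\infty,V)$, using the same $Z$. Let $D_i$ and $D$ be their
corrections. Lemma~\ref{l:drift} applies to $h$ and to $h_i$ for all large
$i$, with common constants.

The Gaussian parts of the increments cancel in $h_i-h$. So for fixed $r$ and
large $i$,
\[
 \max_{A_i}|h_i-h|\le\max_{\bbT_r}|h_i-h|
 +\sum_{k>r}\ \max_{\bar A_i\cap\bbL_k}(D_i+D),
\]
where a maximum over the empty set is $0$. The first term tends to $0$
almost surely by (C3). It is bounded in $L^{2p}$ by Lemma~\ref{l:drift}, so
it tends to $0$ in $L^p$. In the sum, we bound the $p$-th power of each
maximum by the sum of the $p$-th powers. By Lemma~\ref{l:drift} again, the
$L^p$ norm of the sum is at most
\[
 C\sum_{k>r}k\,\big(2^{-k}|\bar A_i\cap\bbL_k|\big)^{1/p}.
\]
Let $i\to\infty$ and then $r\to\infty$, and use~\eqref{e:sets}.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{t:limit}]
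Let $\theta:=c_02^\delta$ and $v_k:=-2^k\theta-c_0k$. If $h$ has law
$\rmP^{\uparrow c_0k}_{\infty,-2^k\theta}$, then $h-c_0k$ has law
$\Pu_{\infty,v_k}$. By (C1), $h_{\bbT(x_k)}$ therefore has law
$\Pu_{\infty,\lambda_k}$, where $\lambda_k$ is the law of $Y_k$ under
$\Pu_{\infty,v_k}$.

The triples $(\infty,v_k,k)$ satisfy~\eqref{e:regime}. By
Proposition~\ref{p:root}, $\lambda_k\to\nu_\theta$ with bounded exponential
moments. Proposition~\ref{p:subtree}, with the constant sequence of sets
$\bbT_r$, now shows that the limit~\eqref{e:limit} exists and that
\[
 \rmP^{+,\delta}=\Pu_{\infty,\nu_\theta},\qquad\theta=c_02^\delta .
\]
Finally, \eqref{e:gibbs} is (C1) after a shift by $c_0|x|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $h$ has law $\rmP_n^+$, then $h-m_n$ has law $\Pu_{n,-m_n}$. Since
$s_{n,l_n}=m_n-m_{n'}$, (C1) shows that $h_{\bbT(x_{l_n})}-m_{n'}$ has law
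$\Pu_{n',\lambda_n}$, where $\lambda_n$ is the law of $Y_{l_n}$ under
$\Pu_{n,-m_n}$.

By compactness, it suffices to prove the claim along subsequences on which
$[n]_2$ converges to some $\delta\in[0,1]$. Along such a subsequence,
\[
 2^{-l_n}m_n=2^{[n]_2}\,m_n/n\longrightarrow\theta:=c_02^\delta ,
\]
so the triples $(n,-m_n,l_n)$ satisfy~\eqref{e:regime}. By
Proposition~\ref{p:root}, both $\lambda_n$ and $\nu_{c_02^{[n]_2}}$ converge
to $\nu_\theta$ with bounded exponential moments. Two applications of
Proposition~\ref{p:subtree} give
\[
 W^{p,\infty}_{A_n}\big(\Pu_{n',\lambda_n},\,\rmP^{+,\delta}\big)\to0,\qquad
 W^{p,\infty}_{A_n}\big(\rmP^{+,[n]_2},\,\rmP^{+,\delta}\big)\to0 .
\]
The triangle inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:extra}]
(1) Under~\eqref{e:regime}, the variables $B_k$ are bounded in $L^2$ and
their means tend to $\theta$. Thus $\int b_\infty\,\rmd\nu_\theta=\theta$,
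that is,
\begin{equation}\label{e:theta}
 \rmE^{+,\delta}\,b_\infty(h(0))=c_02^\delta .
\end{equation}
Suppose that $h$ has law $\rmP^{+,\delta}$ and that $h+\psi$ has law
$\rmP^{+,\delta'}$, for some $\psi\in\bbR^{\bbT}$. Under either law, the
increment $\Delta_1$ has density $q_{\infty,y}$ given that the root has
height $y$. We compare the conditional Laplace transforms
using~\eqref{e:two}, and differentiate their logarithms. For almost every
root height $y$, this gives
\[
 b_\infty(y+\psi(0)+t)-b_\infty(y+t)=2\big(\psi(x_1)-\psi(0)\big),
 \qquad t\in\bbR .
\]
Letting $t\to\infty$ shows that the right-hand side is $0$. As $b_\infty$ is
injective, $\psi(0)=0$. The root then has the same law in both cases,
and~\eqref{e:theta} forces $\delta=\delta'$.

(2) Lemma~\ref{l:size} with $k=l_n$ gives $b_n(-m_n)=c_0n+O(\log n)$. For
$u\ge0$, by~\eqref{e:lip},
\[
 \rmP_n^+\Big(\min_{\bbL_n}h\ge\frac un\Big)
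 =\frac{G_n(-m_n-u/n)}{G_n(-m_n)}
 =\exp\Big(-\frac un\,b_n(-m_n)+O\big(u^2/n^2\big)\Big)
 \longrightarrow\rme^{-c_0u}.\qedhere
\]
\end{proof}

\end{document}
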